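\documentclass{article}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}%
  {\hspace*{\fill}$\square$\end{trivlist}}

\newcommand{\Cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\KSub}{\mathrm{KSub}}
\newcommand{\Endo}{\mathrm{Endo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Kar}{\mathcal{K}^{\dag}}

\title{Faithful Representations of Dagger Kernel Categories \\
       in Orthomodular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
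Jacobs showed that every dagger kernel category has a functor, preserving daggers and kernels, to the category of orthomodular lattices and Galois connections. His functor need not be faithful. We study how faithful a functor of this kind can be. For additive categories with a generating set we construct an optimal one: it forgets non-zero rational scalars and nothing else. For Hilbert spaces and complete lattices the unavoidable loss consists of the real scalars. In general there is no effective answer: it is undecidable whether a finite dagger kernel category, or a finite Foulis semigroup, has a faithful representation.
\end{abstract}

\section{Introduction}

The dagger kernel categories of Heunen and Jacobs~\cite{HJ} are a categorical setting for quantum logic. Jacobs~\cite{Jacobs} proved that orthomodular lattices and Galois connections form such a category, \Cat{OMLatGal}, and that kernel subobjects give a structure-preserving functor $\KSub\colon\Cat{D}\to\Cat{OMLatGal}$ for every dagger kernel category \Cat{D}. He read this as saying that \Cat{OMLatGal} contains all of them, in a loose sense. The sense is loose because $\KSub$ identifies maps. On the category \Cat{Hilb} of complex Hilbert spaces, for instance, it cannot tell an operator from its non-zero complex multiples.

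Call any functor to \Cat{OMLatGal} that preserves the dagger kernel structure a \emph{representation}. One would like to replace $\KSub$ by a faithful representation. This is not always possible, and a six-element semigroup already gives a counterexample (Example~\ref{SixEx}). We prove the following about what is possible.
\begin{enumerate}
\item[(1)] Let \Cat{D} be an additive dagger kernel category with a generating set, such as \Cat{Hilb} or any small additive one.
\begin{itemize}
\item There is a representation $L$ such that $L(f)\leq L(g_1)\vee\dots\vee L(g_n)$ holds exactly when $f$ is a rational linear combination of the $g_i$. In particular, \Cat{D} modulo non-zero rational scalars embeds in \Cat{OMLatGal}.
\item This is optimal, since every representation satisfies these inequalities.
\end{itemize}
\item[(2)] For representations of \Cat{Hilb} in \emph{complete} orthomodular lattices the same holds with ``real'' in place of ``rational''.
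\item[(3)] No algorithm decides whether a finite dagger kernel category, or a finite Foulis semigroup, has a faithful representation. No algorithm even separates those with a faithful representation in finite lattices from those with none at all. For semigroups this remains true when the lattice of projections is one fixed finite lattice.
\end{enumerate}

\noindent The closest earlier work falls into two groups.
\begin{itemize}
\item The action of a Foulis semigroup on its own projections goes back to~\cite{Foulis}, and $\KSub$ is its many-object form. Versions with finite and with arbitrary joins are developed in~\cite{BPL,BPS1,BPS2}. Result~(1) enlarges the lattice of projections so that more maps are distinguished. We know of no earlier treatment of the optimal representation or of the decision problem.
\item Result~(3) is an orthomodular counterpart of the undecidability of representability by binary relations~\cite{HH,HirschJackson,HJS}. Higuchi~\cite{Higuchi} has recently shown that the word problem for free orthomodular lattices is undecidable. That theorem concerns terms, whereas our inputs are finite algebras given by their full tables, and we do not use it.
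\end{itemize}

Section~\ref{DKSec} fixes notation and gives the first obstructions to faithfulness. Section~\ref{AddSec} proves (1) and (2), and Section~\ref{FinSec} proves (3). Section~\ref{ConcSec} lists what is left open.

\section{Dagger kernel categories}\label{DKSec}

Categories are locally small, and composition is written as juxtaposition. A \emph{dagger kernel category} has a contravariant involution $\dag$ fixing the objects, a zero object, and for each map $f$ a kernel $k=\ker(f)$ with $k^\dag k=\id$. We use the following facts from~\cite{HJ}. The kernel subobjects of $X$ form an orthomodular lattice $\KSub(X)$, with $k^\perp=\ker(k^\dag)$ and with meets given by pullback. The pullback $f^{-1}(k)$ of a kernel along any map exists and is a kernel. Also,
\begin{equation}\label{ProperEqn}
f^\dag f=0\quad\Longrightarrow\quad f=0.
\end{equation}
Indeed, in that case $f=kh$ for $k=\ker(f^\dag)$, and $h=k^\dag f=(f^\dag k)^\dag=0$.

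In an orthomodular lattice we write $x\perp y$ for $x\leq y^\perp$, and $\pi_a(x)=a\wedge(a^\perp\vee x)$ for the Sasaki projection. The following facts are standard~\cite{Kalmbach}. An element $x$ commutes with $a$ iff $\pi_a(x)\leq x$, and then $\pi_a(x)=a\wedge x$ and $x=(a\wedge x)\vee(a^\perp\wedge x)$. Commutation is symmetric. The elements commuting with $a$ form a subalgebra, on which $a\wedge(-)$ is a homomorphism to the orthomodular lattice $\down a=\{x\mid x\leq a\}$. The lattice is Boolean iff all its elements commute.

\subsection{Representations}

We describe \Cat{OMLatGal} covariantly, as in~\cite{BPS1}, by composing both halves of a Galois connection with $\perp$. A morphism is then a function $f\colon X\to Y$ for which there is a (unique) function $f^\dag\colon Y\to X$ with
$$f(x)\perp y\quad\Longleftrightarrow\quad x\perp f^\dag(y).$$
Morphisms compose as functions and preserve all existing joins. Parallel morphisms are ordered pointwise and have pointwise finite joins. By~\cite{Jacobs} the dagger kernel of $f$ is the inclusion of
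$$\{x\mid f(x)=0\}=\down a,\qquad\mbox{where }a=f^\dag(1)^\perp.$$
The dagger of this inclusion is $\pi_a$. As an endomap, $\pi_a$ is a self-adjoint idempotent. The full subcategory of complete orthomodular lattices is \Cat{OMSupGal}.

\begin{definition}
A representation of a dagger kernel category \Cat{D} is a functor $F\colon\Cat{D}\to\Cat{OMLatGal}$ preserving daggers, the zero object and kernels.
\end{definition}

If $k$ is a dagger kernel and $a=F(k)(1)$, then $F(k)$ is the inclusion of $\down a$, up to a unitary isomorphism. Hence
\begin{equation}\label{EffectEqn}
F(kk^\dag)=\pi_a\qquad\mbox{and}\qquad F\big(k^\perp(k^\perp)^\dag\big)=\pi_{a^\perp}.
\end{equation}

The next lemma collects some elementary facts. Its first part is also used in~\cite{Higuchi}, and the maps in its last part are the quantifiers of~\cite{Janowitz}.

\begin{lemma}\label{BasicLem}
Let $X$ be an orthomodular lattice and $a,x\in X$.
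\begin{enumerate}
\item Each of $x$, $\pi_a(x)$, $\pi_{a^\perp}(x)$ lies below the join of the other two.
\item If a morphism $f\colon X\to X$ satisfies $f=f^\dag$, $f(1)=1$ and $f(x)\leq x$, then $f(x)=x$ and $f(x^\perp)=x^\perp$.
\item If $e\colon X\to X$ is a self-adjoint idempotent with $e(1)=1$, then $\id\leq e$, and the fixed points of $e$ form a subalgebra of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The element $w=x\vee\pi_a(x)$ satisfies $\pi_a(w)\leq w$. So it commutes with $a^\perp$, and $\pi_{a^\perp}(x)\leq\pi_{a^\perp}(w)\leq w$. The same holds with $a$ and $a^\perp$ exchanged. Next, $v=(\pi_a(x)\vee\pi_{a^\perp}(x))^\perp$ commutes with $a$, so $v=\pi_a(v)\vee\pi_{a^\perp}(v)$. Both terms are orthogonal to $x$ by self-adjointness. Thus $x\leq v^\perp$.

2. Self-adjointness gives $f(x^\perp)\leq x^\perp$. Now apply $\pi_x$ and $\pi_{x^\perp}$ to the equation $1=f(x)\vee f(x^\perp)$.

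3. By part 2 the fixed points are closed under $\perp$, and they are clearly closed under finite joins. From $e(x)\perp e(x)^\perp$ we get $x\perp e(e(x)^\perp)=e(x)^\perp$, that is, $x\leq e(x)$.
\end{proof}

\subsection{Foulis semigroups}

A \emph{Foulis semigroup} is an involutive monoid $S$ with an operation $[-]$ whose values are self-adjoint idempotents, such that $0=[1]$ is a zero element and $\{x\mid sx=0\}=[s]S$ for all $s$. Homomorphisms preserve product, unit, $\dag$ and $[-]$. The values of $[-]$ form an orthomodular lattice $[S]$, the lattice of projections. The endomorphisms of $X$ in \Cat{OMLatGal} form a Foulis semigroup $\Endo(X)$, in which
$$[f]=\ker(f)\ker(f)^\dag=\pi_{f^\dag(1)^\perp}\qquad\mbox{and}\qquad [[f]]=\pi_{f^\dag(1)}.$$
We call $S$ \emph{representable on} $X$ if there is an injective homomorphism $S\to\Endo(X)$, and \emph{representable} if this holds for some $X$.

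The category $\Kar(S)$ has the self-adjoint idempotents of $S$ as objects. Its maps $s\to t$ are the elements $f$ with $fs=f=tf$. It is shown in~\cite{Jacobs} that this is a dagger kernel category, that the kernel of $f\colon s\to t$ is $s[f]=[f]s$, both as an object and as a map, and that the Foulis semigroup of endomaps of the object $1$ is $S$.

\begin{lemma}\label{KarLem}
A Foulis semigroup $S$ is representable iff $\Kar(S)$ has a faithful representation. This also holds if only finite lattices, or only complete lattices, are allowed on both sides.
\end{lemma}

\begin{proof}
A faithful representation $F$ restricts to an injective homomorphism $S\to\Endo(F(1))$. Conversely, let $\rho\colon S\to\Endo(X)$ be an injective homomorphism. For an object $s$, let $F(s)$ be the set of fixed points of $\rho(s)$. By Lemma~\ref{BasicLem}(3) it is a subalgebra of $\down\rho(s)(1)$, and it is finite or complete if $X$ is. For $f\colon s\to t$, let $F(f)$ be the restriction of $\rho(f)$. This functor preserves $\dag$ and $0$. It is faithful because $\rho(f)=\rho(f)\rho(s)$. Since $s$ and $[f]$ commute, $F(s[f])$ consists of the common fixed points of $\rho(s)$ and $[\rho(f)]$. These are the $x\in F(s)$ with $\rho(f)(x)=0$, so $F$ preserves kernels.
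\end{proof}

\begin{example}\label{SixEx}\upshape
Let $S$ consist of $0$, $1$ and the four pairs $(i,j)\in\{1,2\}^2$. Put $(i,j)(k,l)=(i,l)$, $(i,j)^\dag=(j,i)$, $[0]=1$, and $[s]=0$ for $s\neq0$. There are no zero divisors, so this is a Foulis semigroup. The self-adjoint idempotents $e=(1,1)$ and $f=(2,2)$ satisfy $efe=e$ and $fef=f$. For any homomorphism $\rho\colon S\to\Endo(X)$, Lemma~\ref{BasicLem}(3) gives $\id\leq\rho(e)$, and hence $\rho(f)\leq\rho(efe)=\rho(e)$. By symmetry $\rho(e)=\rho(f)$. So $\Kar(S)$ has no faithful representation.
\end{example}

\section{Additive categories and orthomodular lattices}\label{AddSec}

A dagger kernel category is \emph{additive} if it has finite dagger biproducts and every map has an additive inverse. We write $\kappa_i$ for the coprojections, so that $\kappa_i^\dag$ are the projections. We first determine what every representation of such a category must forget, and then construct one that forgets no more.

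\begin{lemma}
The homsets of an additive dagger kernel category are vector spaces over $\Q$. Composition is bilinear and the dagger is linear.
\end{lemma}

\begin{proof}
Composition and dagger are additive, so it suffices to invert $n\cdot\id_X$ for $n\geq2$. The diagonal $\Delta\colon X\to X^n$ is a kernel of the map $X^n\to X^{n-1}$ with components $\kappa_i^\dag-\kappa_{i+1}^\dag$. Hence $\Delta=kb$ for a dagger kernel $k$ and an isomorphism $b$. Then $n\cdot\id=\Delta^\dag\Delta=b^\dag b$ is invertible.
\end{proof}

\begin{proposition}\label{SpanProp}
Let $F$ be a representation of an additive dagger kernel category. If $f$ is a rational linear combination of $g_1,\dots,g_n$, then $F(f)\leq F(g_1)\vee\dots\vee F(g_n)$. In particular $F(qf)=F(f)$ for all non-zero $q\in\Q$.
\end{proposition}

\begin{proof}
For $f,g\colon X\to Y$ put $h=\kappa_1f+\kappa_2g\colon X\to Y\oplus Y$ and $\nabla=\kappa_1^\dag+\kappa_2^\dag$. The coprojections are complementary dagger kernels. By~\eqref{EffectEqn} there is an $a$ with $F(\kappa_1\kappa_1^\dag)=\pi_a$ and $F(\kappa_2\kappa_2^\dag)=\pi_{a^\perp}$. Thus
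\begin{gather*}
F(f+g)=F(\nabla)F(h),\\
F(f)=F(\nabla)\pi_aF(h),\qquad F(g)=F(\nabla)\pi_{a^\perp}F(h).
\end{gather*}
By Lemma~\ref{BasicLem}(1), each of these three maps lies below the join of the other two. Taking $g=-f$ gives $F(-f)=F(f)$. Induction gives $F(n\cdot\id)\leq\id$ for $n\geq1$. This map is self-adjoint and invertible, so it equals $\id$ by Lemma~\ref{BasicLem}(2). Hence $F(qf)=F(f)$ for $q\neq0$. Together with $F(f+g)\leq F(f)\vee F(g)$ this proves the claim.
\end{proof}

As a consequence, a representation of an additive category that preserves biproducts is zero, since it satisfies $F(f)\vee F(-f)=F(0)$. So the clause on preservation of biproducts by $\KSub$ in the first arXiv version of~\cite{Jacobs} fails for \Cat{Hilb}. That clause is not used here.

\subsection{A generic Hermitian form}

To separate maps that are not rational multiples of each other, we treat a homset as a rational vector space and the values $f^\dag g$ as non-commuting indeterminates. The resulting scalars form Cohn's free field.

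Let $E$ be a rational vector space with a linear involution $*$. Its tensor algebra $T(E)$ is the free algebra on a basis of $E$. Let $\K\supseteq T(E)$ be its universal skew field of fractions. It is obtained by universally inverting the \emph{full} matrices, which are the $N\times N$ matrices that do not factor as an $N\times(N-1)$ matrix times an $(N-1)\times N$ matrix~\cite[Chapter~7]{CohnFIR}. The involution extends to an anti-automorphism of $T(E)$. Conjugate transposition preserves fullness, so it extends further to an involution of $\K$.

We write $A^*$ for the conjugate transpose of a matrix, and call $A$ \emph{linear} if its entries lie in $\Q\oplus E$. Two more facts are needed. Each involves only finitely many basis elements of $E$, and both are also stated in~\cite[Section~1]{Schrempf}.
\begin{enumerate}
\item[(F1)] Every element of $\K$ is an entry of a column $A^{-1}b$, where $A$ is a linear matrix that is invertible over $\K$ and $b$ is a rational column~\cite{CR}.
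\item[(F2)] If a linear $N\times N$ matrix $H$ is not invertible over $\K$, then there are subspaces $R,R'\subseteq\Q^N$ with $\dim R+\dim R'>N$ and $r^{T}Hr'=0$ for all $r\in R$, $r'\in R'$~\cite[Corollary~6.3.6]{CohnSkew}.
\end{enumerate}
Vector spaces over $\K$ are right vector spaces. We abbreviate $R\otimes_\Q\K$ to $R_\K$, and likewise for linear maps.

\begin{lemma}\label{GenericLem}
Let $M$ be a rational vector space and $\beta\colon M\times M\to E$ a bilinear map such that $\beta(m,m')^*=\beta(m',m)$, and $\beta(m,m)\neq0$ for $m\neq0$. Then the Hermitian form
$$\langle m\otimes c,\;m'\otimes c'\rangle=c^*\beta(m,m')c'$$
on $M_\K$ is anisotropic: $\langle v,v\rangle=0$ implies $v=0$.
\end{lemma}

\begin{proof}
Suppose $v=\sum m_i\otimes c_i$ satisfies $\langle v,v\rangle=0$. By (F1) and a block diagonal sum, all $c_i$ are entries of one column $A_0^{-1}b$. The column $u_0=(1,A_0^{-1}b)$ spans the kernel of the linear matrix $(-b\mid A_0)$.

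Let the entries of $u\in\K^n$ be a basis of the rational span of the entries of $u_0$. Then $u_0=Cu$ for an injective rational matrix $C$, and $(-b\mid A_0)C$ has kernel $u\K$. By selecting rows we obtain a linear $(n-1)\times n$ matrix $A$ of rank $n-1$ with $Au=0$. Moreover $v=\mu_\K(u)$ for some rational linear map $\mu\colon\Q^n\to M$.

Let $G=G^*$ be the linear matrix with $x^TGx'=\beta(\mu x,\mu x')$ for $x,x'\in\Q^n$. Then $u^*Gu=0$. The $n-1$ columns of $A^*$ are independent and lie in the hyperplane $\{w\mid u^*w=0\}$, so they span it. Hence $Gu+A^*\lambda=0$ for a unique $\lambda\in\K^{n-1}$. It follows that the kernel of the linear matrix
$$H=H^*=\begin{pmatrix}G&A^*\\A&0\end{pmatrix},$$
of size $N=2n-1$, is the line spanned by $\xi=(u,\lambda)$.

Take $R,R'$ as in (F2). The matrix $H$ maps $R'_\K$ into the annihilator of $R$, which has dimension $N-\dim R<\dim R'$. Therefore $\xi\in R'_\K$. Since $H=H^*$, the roles of $R$ and $R'$ can be exchanged, and so $\xi\in(R\cap R')_\K$. The entries of $u$ are rationally independent, so the projection of $R\cap R'$ to the first $n$ coordinates is all of $\Q^n$. Choose a linear section $x\mapsto(x,Yx)$, with $Y$ a rational matrix. As $r^THr'=0$ for $r,r'\in R\cap R'$, we get
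\begin{equation}\label{GEqn}
G+A^*Y+Y^TA=0.
\end{equation}

Let $x\in\Q^n$ with $Yx=0$. Equation~\eqref{GEqn} gives $x^TGx=0$, so $\mu x=0$ by the assumption on $\beta$. Then $Gx=0$, and~\eqref{GEqn} gives $Y^TAx=0$. Thus $(\ker Y)_\K\subseteq\ker(Y^TA)$. Because $A\colon\K^n\to\K^{n-1}$ is onto, $Y^TA$ has the same rank as $Y$, so this inclusion is an equality. Hence $u\in(\ker Y)_\K$. We have seen that $\mu$ vanishes on $\ker Y$, and so $v=\mu_\K(u)=0$.
\end{proof}

\subsection{From Hermitian spaces to orthomodular lattices}

Let $V$ be an anisotropic Hermitian space. A subspace $W$ is \emph{closed} if $W=W^{\perp\perp}$, and \emph{splitting} if $V=W\oplus W^\perp$. Splitting subspaces are closed. Finite-dimensional subspaces are splitting, by Gram--Schmidt, and so is the sum of two orthogonal splitting subspaces.

The lattice of all closed subspaces need not be orthomodular, so we use a sublattice. It extends the familiar one of finite-dimensional subspaces and their orthocomplements. Write $W\sim U$ if $W\cap U$ has finite codimension in both $W$ and $U$. This equivalence relation is compatible with binary intersections and with preimages under linear maps.

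\begin{lemma}\label{SplitLem}
If $U$ is splitting, $W$ is closed and $W\sim U$, then $W$ is splitting and $W^\perp\sim U^\perp$.
\end{lemma}

\begin{proof}
The subspace $N=W\cap U$ is closed, and $N^\perp=U^\perp\oplus(U\cap N^\perp)$. The second summand is a subspace of $U$ meeting $N$ trivially, so it is finite-dimensional. Hence $N^\perp$ is splitting, and so is $N=N^{\perp\perp}$. Now $W=N\oplus(W\cap N^\perp)$, again with a finite-dimensional second summand. So $W$ is splitting, and $N^\perp=W^\perp\oplus(W\cap N^\perp)$. Thus $W^\perp\sim N^\perp\sim U^\perp$.
\end{proof}

A set of objects of an additive category is \emph{generating} if for each non-zero map $h$ there is a map $x$, with domain in the set, such that $hx\neq0$. The objects of a small category form such a set, and so does $\{\mathbb{C}\}$ in \Cat{Hilb}.

\begin{theorem}\label{AddThm}
Every additive dagger kernel category \Cat{D} with a generating set has a representation $L$ such that, for all parallel maps $f,g_1,\dots,g_n$,
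$$L(f)\leq L(g_1)\vee\dots\vee L(g_n)\quad\Longleftrightarrow\quad f\in\Q g_1+\dots+\Q g_n.$$
In particular the following are equivalent: $L(f)=L(g)$; $f=qg$ for some non-zero $q\in\Q$; and $F(f)=F(g)$ for every representation $F$.
\end{theorem}

\begin{proof}
Let $(X_j)_{j\in J}$ list each generator infinitely often. Put
$$M(Y)=\bigoplus_{j}\Cat{D}(X_j,Y)\qquad\mbox{and}\qquad E=\bigoplus_{i,j}\Cat{D}(X_j,X_i).$$
Give $E$ the involution $(e^*)_{ij}=(e_{ji})^\dag$, and define $\beta(m,m')_{ij}=m_i^\dag m'_j$. By~\eqref{ProperEqn} and Lemma~\ref{GenericLem}, $V(Y)=M(Y)_\K$ is an anisotropic Hermitian space. Composition with $f\colon Y\to Z$ induces a linear map $V(f)$, with adjoint $V(f^\dag)$. The functor $V$ preserves kernels and pullbacks, because hom-functors do so and because direct sums and extension of scalars are exact.

For a dagger kernel $k$ into $Y$, the map $V(k)$ is an isometry. Its image $U_k$ is the range of the self-adjoint idempotent $V(kk^\dag)$, and so is splitting. Further,
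$$U_k^\perp=U_{k^\perp},\qquad U_k\cap U_l=U_{k\wedge l},\qquad V(f)^{-1}(U_k)=U_{f^{-1}(k)},$$
whenever these expressions are defined. Now put
$$L(Y)=\{W\subseteq V(Y)\mbox{ closed}\mid W\sim U_k\mbox{ for some }k\in\KSub(Y)\}.$$
We verify the required properties in turn.
\begin{itemize}
\item $L(Y)$ contains $V(Y)$ and all finite-dimensional subspaces, and it is closed under binary intersections. By Lemma~\ref{SplitLem} it is closed under $\perp$ and all its members are splitting. So it is an ortholattice in which $W\subseteq W'$ and $W^\perp\cap W'=0$ imply $W=W'$. That is, it is orthomodular.

\item For $f\colon Y\to Z$ and $W'\in L(Z)$, the preimage $V(f)^{-1}(W')$ equals $(V(f^\dag)(W'^\perp))^\perp$. It is therefore closed, and it belongs to $L(Y)$. Hence we may define
$$L(f)(W)=(V(f)W)^{\perp\perp}=\big(V(f^\dag)^{-1}(W^\perp)\big)^\perp\in L(Z).$$
The first expression shows that $L(f)$ is a morphism with dagger $L(f^\dag)$. The second shows that $L$ is a functor. Clearly $L(0)$ has one element.

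\item Let $k\colon N\to Y$ be the dagger kernel of $f$. Then $L(f)(W)=0$ iff $W\subseteq U_k$. Being an isometry onto a splitting subspace, $V(k)$ carries splitting subspaces to splitting subspaces. So $L(k)(W)=V(k)W$. Each $W'\in L(Y)$ inside $U_k$ is the image of $V(k)^{-1}(W')\in L(N)$. Thus $L(k)$ is an isomorphism $L(N)\cong\down U_k$ followed by the inclusion, and is a kernel of $L(f)$.

\item Suppose $L(f)\leq\bigvee_iL(g_i)$ for maps $Y\to Z$. The rational span of $f,g_1,\dots,g_n$ is finite-dimensional, so finitely many maps from generators to $Y$ detect all its non-zero members. Assemble these maps into one $m\in M(Y)$. Then $h\mapsto hm$ is injective on the span. Evaluating the inequality at the line through $m\otimes1$ gives $fm\otimes1\in\sum_i(g_im\otimes1)\K$. Hence $fm$ is a rational combination of the $g_im$, and $f$ is the same combination of the $g_i$.
\end{itemize}
The remaining implications follow from Proposition~\ref{SpanProp}.
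\end{proof}

Identifying each map with its non-zero rational multiples gives a dagger kernel category $\Cat{D}/\Q^\times$, with the same kernels. By the theorem it has a faithful representation, and every representation of \Cat{D} factors through it.

\subsection{Hilbert spaces and complete lattices}

Countable joins force further identifications.

\begin{theorem}\label{HilbThm}
Let $F\colon\Cat{Hilb}\to\Cat{OMSupGal}$ be a representation. If $f$ is a real linear combination of $g_1,\dots,g_n$, then $F(f)\leq F(g_1)\vee\dots\vee F(g_n)$. There is one such $F$ for which the converse always holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{SpanProp}, the first claim follows once we show $F(\lambda\cdot\id_H)\leq\id$ for every real $\lambda>0$. Write $\lambda=\sum_{n\geq0}v_n^2$ with non-zero rationals $v_n$. This is possible by choosing each $v_n^2$ strictly between half of the current remainder and all of it.

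Let $e_n\colon H\to\ell^2(H)$ be the coordinate inclusions, and let $v\colon H\to\ell^2(H)$ send $h$ to $(v_nh)_n$. Then $v^\dag v=\lambda\cdot\id$, and $F(e_n^\dag v)=\id$ for all $n$. Also, $v$ is a kernel of the bounded operator $A$ on $\ell^2(H)$ given by
$$(Ah)_n=v_{n+1}h_n-v_nh_{n+1}.$$
For $x\in F(H)$ put $x_\infty=\bigvee_nF(e_n)(x)$, and let $z=1_\infty$. The elements $x_\infty$ and $(x^\perp)_\infty$ are orthogonal, with join $z$.

The map $F(v)$ is a kernel of $F(A)$, so it maps $F(H)$ onto $\down c$, where $c=F(A^\dag)(1)^\perp$. We claim that $c\leq z$. Both $Ae_n$ and $A^\dag e_n$ are finite rational combinations of the $e_m$. Proposition~\ref{SpanProp} therefore gives $F(A)(z)\leq z$ and $F(A^\dag)(z)\leq z$. The first inequality implies $F(A^\dag)(z^\perp)\leq z^\perp$. So $c^\perp=F(A^\dag)(z)\vee F(A^\dag)(z^\perp)$ commutes with $z$. Write $c\wedge z^\perp=F(v)(y)$. This element is orthogonal to $F(e_0)(1)$, so $y=F(e_0^\dag v)(y)=0$. Hence $c\wedge z^\perp=0$, which proves the claim.

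Since $F(e_n^\dag v)=\id$, the element $F(v)(x)$ is orthogonal to $(x^\perp)_\infty$. It lies below $z$, so orthomodularity gives $F(v)(x)\leq x_\infty$. Likewise $F(v)(x^\perp)\leq(x^\perp)_\infty$. Thus $F(v)(x)\perp F(v)(x^\perp)$, which says $F(v^\dag v)(x)\leq x$.

For the second claim, regard $\ell^2(H)$ as a real Hilbert space, using the real part of the inner product. This construction preserves daggers, zero and kernels. Composing it with $\KSub$ gives a representation $F$ in which $F(H)$ is the complete lattice of closed real subspaces of $\ell^2(H)$. Given $f,g_1,\dots,g_n$, choose a finitely supported $m\in\ell^2(H)$ such that $h\mapsto(h(m_j))_j$ is injective on their real span. Evaluating $F(f)\leq\bigvee_iF(g_i)$ at $\mathbb{R}m$ shows that $f$ is a real combination of the $g_i$.
\end{proof}

So on \Cat{Hilb} the functor $\KSub$ forgets the non-zero complex scalars, an optimal representation in complete lattices forgets the real ones, and an optimal representation in arbitrary lattices forgets only the rational ones.

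\section{Finite Foulis semigroups and orthomodular lattices}\label{FinSec}

This section shows that no effective criterion covers all dagger kernel categories. We first encode the word problem for semigroups in endomaps of Boolean algebras. We then give a finite Foulis semigroup that forces a designated part of any lattice on which it acts to be Boolean.

An \emph{instance} $w$ consists of letters $x_1,\dots,x_n$, with $n\geq2$, and finitely many equations $x_ix_j=x_k$. It is \emph{solvable} if the letters can be interpreted in a semigroup so that the equations hold and $x_1\neq x_2$. It is \emph{finitely solvable} if that semigroup can be finite. By Gurevich~\cite{Gurevich} and Gurevich and Lewis~\cite{GL}, the implications between word equations that hold in all semigroups are recursively inseparable from those that fail in some finite semigroup. Naming subwords by new letters puts this in the following form.
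\begin{enumerate}
\item[(G)] No decidable set of instances contains all finitely solvable instances and only solvable ones.
\end{enumerate}

\subsection{The Boolean case}

For a set $\Omega$ we identify $\Endo(\mathcal{P}\Omega)$ with the relations on $\Omega$, acting by direct image. The dagger is the converse. Below, relational composition is expressed through three coordinates. This is a classical device for obtaining undecidability, see~\cite{Maddux}.

\begin{proposition}\label{BoolProp}
From an instance $w$ one can compute a number $N(w)$ and a finite system $\Sigma_w$ of equations in the language of Foulis semigroups, with two distinguished unknowns $g,g'$, such that the following hold.
\begin{enumerate}
\item[(a)] If $B$ is a Boolean algebra and $\Sigma_w$ has a solution in $\Endo(B)$ with $g\neq g'$, then $w$ is solvable.
\item[(b)] If $w$ is finitely solvable, then there are a finite set $\Omega$, a group acting on it with ten orbits, and a Foulis subsemigroup $R\subseteq\Endo(\mathcal{P}\Omega)$ in which $\Sigma_w$ has a solution with $g\neq g'$. Moreover $R$ consists of at most $N(w)$ invariant relations, is closed under unions, and contains the identity relation of each orbit.
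\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: maps and elements.} Consider $\sigma,\tau,d_1,d_2,d_3\in\Endo(B)$ with
\begin{equation}\label{FaceEqn}
d_id_i^\dag=[[d_i^\dag]],\qquad \sigma d_3=\sigma d_1,\qquad \tau d_3=\tau d_2,\qquad d_2d_1^\dag=\sigma^\dag\tau.
\end{equation}
Consider also elements $y,A_1,\dots,A_n\in B$. Put $T_i(z)=\tau(A_i\wedge\sigma^\dag z)$, and require
\begin{equation}\label{ElemEqn}
\begin{gathered}
A_k=d_3(d_1^\dag A_i\wedge d_2^\dag A_j)\quad\mbox{for each equation $x_ix_j=x_k$ of $w$},\\
T_1(y)\perp T_2(y),\qquad T_1(y)\neq0.
\end{gathered}
\end{equation}
We claim that such data make $w$ solvable.

Each $d=d_i$ satisfies $dd^\dag\leq\id$, because Sasaki projections on a Boolean algebra are meets. Split $a$ as $(a\wedge d^\dag b)\vee(a\wedge(d^\dag b)^\perp)$. The map $d$ sends the first part below $b$ and the second below $b^\perp$. Hence $d(a\wedge d^\dag b)=d(a)\wedge b$. This also shows that $d^\dag$ preserves binary meets, since
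$$c\perp d^\dag(a\wedge b)\iff d(c\wedge d^\dag a)\wedge b=0\iff c\perp(d^\dag a\wedge d^\dag b).$$
For an equation $x_ix_j=x_k$ we now compute:
\begin{align*}
T_k(z)&=\tau d_3\big(d_1^\dag A_i\wedge d_2^\dag A_j\wedge d_3^\dag\sigma^\dag z\big)
 =\tau d_2\big(d_1^\dag(A_i\wedge\sigma^\dag z)\wedge d_2^\dag A_j\big)\\
&=\tau\big(\sigma^\dag\tau(A_i\wedge\sigma^\dag z)\wedge A_j\big)=T_j(T_i(z)).
\end{align*}
As $T_1\neq T_2$, the $T_i$ solve $w$ in the opposite of the monoid of functions $B\to B$.

Conversely, suppose $w$ is solved in a finite semigroup. Adjoin a new unit $1$ to obtain a monoid $U$, with $|U|\geq3$. On $W=U\sqcup U^2\sqcup U^3$ take the partial functions $\sigma(u,v)=u$ and $\tau(u,v)=v$, and let $d_1,d_2,d_3$ send $(u,v,t)$ to $(u,v)$, $(v,t)$, $(u,t)$ respectively. With $y=\{1\}$ and $A_i=\{(u,ux_i)\mid u\in U\}$, conditions \eqref{FaceEqn} and~\eqref{ElemEqn} hold in $B=\mathcal{P}W$.

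\emph{Step 2: the system.} In a Boolean algebra, $c=a\wedge b$ holds iff there are $a'\perp b'$ with $a=c\vee a'$ and $b=c\vee b'$. By naming intermediate values we can therefore replace~\eqref{ElemEqn} by an equivalent finite list of conditions on unknown elements $z_1,\dots,z_m$. One of them is $z_1\neq0$, and the others have the forms
$$\mbox{(i) }z_k=\varphi(z_i),\qquad\mbox{(ii) }z_k=z_i\vee z_j,\qquad\mbox{(iii) }z_i\perp z_j.$$
Here $\varphi$ is one of the five maps in~\eqref{FaceEqn} or the dagger of one.

Let $J(c;a,b)$ abbreviate the three equations
$$c=hk,\qquad a=h[p]k,\qquad b=h[[p]]k,$$
with fresh unknowns $h,k,p$ at each use. In $\Endo(B)$ we have $[p]\vee[[p]]=\id$, so these equations imply $c=a\vee b$.

Take new unknowns $f_1,\dots,f_m,g,g'$. The system $\Sigma_w$ consists of~\eqref{FaceEqn}, of $J(g';g,[[f_1]])$, and, for each condition of the form (i), (ii) or (iii), of
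$$f_k=\varphi f_i,\qquad J(f_k;f_i,f_j),\qquad J(g;g,f_j^\dag f_i),$$
respectively.

\emph{Step 3: proof of (a).} Since $g\neq g'=g\vee[[f_1]]$, there is an $x\in B$ for which $c=x\wedge f_1^\dag(1)\wedge g(x)^\perp$ is non-zero. Then $g(c)\perp c$ and $f_1(c)\neq0$. Put $z_i=f_i(c)$. Conditions (i) and (ii) are immediate. For a condition (iii) we have $f_j^\dag f_i(c)\leq g(c)\perp c$, and so $z_i\perp z_j$. By Step~1, $w$ is solvable.

\emph{Step 4: proof of (b).} Take $U$, $W$ and subsets $z_1,\dots,z_m\subseteq W$ as provided by Steps 1 and~2. The symmetric group $\Gamma$ of $U$ acts coordinatewise on $W$, with $1+2+5$ orbits, and the five partial functions are invariant. Let $\Omega=W\sqcup\Gamma_1\sqcup\Gamma_2$, where $\Gamma_1,\Gamma_2$ are copies of $\Gamma$ under left multiplication. This makes ten orbits. Let $\varepsilon_{st}$ be the canonical bijection $\Gamma_t\to\Gamma_s$, viewed as a relation on $\Omega$.

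Let $f_i$ relate each $\gamma\in\Gamma_1$ to all elements of $\gamma z_i$. These relations are invariant. Conditions (i) and (ii) give $f_k=\varphi f_i$ and $f_k=f_i\cup f_j$. Also $[[f_1]]=\varepsilon_{11}$, because $z_1\neq\emptyset$. Let $g$ be the union of the relations $f_j^\dag f_i$ over all conditions (iii), and let $g'=g\cup\varepsilon_{11}$. For such a condition $\gamma z_i\cap\gamma z_j=\emptyset$, so $g$ relates no $\gamma$ to itself. Thus $g\neq g'$.

In every $J(c;a,b)$ of the system we now have $c=a\cup b$, and the domains of $a$ and $b$ lie in $\Gamma_1$. So it is satisfied by
$$h=a\cup b\,\varepsilon_{12},\qquad k=\varepsilon_{11}\cup\varepsilon_{21},\qquad p=\varepsilon_{22}.$$

It remains to define $R$ and bound its size. Consider the four relations $\varepsilon_{st}$, together with all relations $\alpha^\dag\psi\alpha'$, where $\psi$ is an invariant relation on $W$ and
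$$\alpha,\alpha'\in\{\id_W\}\cup\{f_i\varepsilon_{1t}\mid 1\leq i\leq m,\ t=1,2\}.$$
This list contains the empty relation and is closed under converse. It is closed under composition, because each $\alpha'\alpha^\dag$ is an invariant relation on $W$, and each $\alpha\varepsilon_{st}$ is empty or again one of the $\alpha$'s.

Let $R$ consist of all unions of members of the list. It contains the solution above and the identity relation of each orbit. It is closed under $[-]$, because the domain of an invariant relation is a union of orbits. An orbit of $\Gamma$ on $U^i\times U^j$ is determined by the pattern of equalities among at most six coordinates. A six-element set has $203$ partitions, so $W\times W$ has at most $9\cdot203=1827$ orbits. We can therefore take $N(w)=2^{\,4+2^{1827}(2m+1)^2}$, which does not depend on $U$.
\end{proof}

\subsection{From orthomodular lattices to Boolean algebras}

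Consider fifteen atoms arranged in the eight blocks
$$\{a_i,b_i,c_i\},\qquad\{a,a_i,a_i'\},\qquad\{b,b_i,b_i'\},\qquad\{c,c_i,c_i'\}\qquad(i=0,1).$$
Two blocks share at most one atom, and every loop passes through six blocks. By Greechie's loop lemma~\cite{Greechie,Kalmbach}, a diagram of this kind without loops of order three or four defines an orthomodular lattice. Its elements are $0$, $1$, the atoms and their complements, and two distinct atoms are orthogonal iff they share a block. We call this 32-element lattice $P$.

No atom is orthogonal to both $a$ and $b$, so $a\vee b=1$. The atom $c$ is orthogonal to neither of them, so $\pi_a(c)=a$ and $\pi_b(c)=b$. Hence in $P$,
\begin{equation}\label{PEqn}
\begin{gathered}
a_i\perp b_i,\qquad c\leq a_i\vee b_i,\qquad \pi_a(c)\vee\pi_b(c)=1,\\
a_0\wedge a_1=b_0\wedge b_1=(a_0\vee a_1)\wedge(b_0\vee b_1)=0.
\end{gathered}
\end{equation}
In a non-zero Hilbert space this configuration is excluded by the vector argument behind Day's orthoarguesian law, see~\cite{GG}. In the next proof two non-commuting elements take over the role of vector subtraction.

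\begin{lemma}\label{CommLem}
Let $h\colon P\to X$ be a homomorphism of orthomodular lattices. If $q,r\in X$ commute with every element of $h(P)$, then they commute with each other.
\end{lemma}

\begin{proof}
The commutator
$$z=(q\vee r)\wedge(q\vee r^\perp)\wedge(q^\perp\vee r)\wedge(q^\perp\vee r^\perp)$$
commutes with $q$, $r$ and $h(P)$, and it is $0$ iff $q$ and $r$ commute. After applying the homomorphism $z\wedge(-)$ we may assume that all four joins equal $1$, and we must show that $X$ has only one element. We omit $h$ from the notation. For $p\in P$ and $q'\in\{q,q^\perp\}$ we have $p=(p\wedge q')\vee(p\wedge r^\perp)$. Therefore
\begin{equation}\label{TransferEqn}
y\leq r\ \mbox{ and }\ y\perp(p\wedge q')\quad\Longrightarrow\quad y\perp p.
\end{equation}

Put
$$A=(a_0\wedge q)\vee(a_1\wedge q^\perp),\qquad B=(b_0\wedge q)\vee(b_1\wedge q^\perp).$$
By~\eqref{PEqn} we have $A\perp B$ and $c=(c\wedge q)\vee(c\wedge q^\perp)\leq A\vee B$. Let $x=c\wedge r$ and $y=\pi_A(x)$. Lemma~\ref{BasicLem}(1) gives
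$$y\leq x\vee\pi_{A^\perp}(x)\leq r\vee B\leq r\vee b_0\vee b_1.$$
Also $y\leq A\leq a_0\vee a_1$. Since $r$ commutes with $a_0\vee a_1$ and with $b_0\vee b_1$, applying $\pi_{r^\perp}$ to both bounds yields
$$\pi_{r^\perp}(y)\leq(a_0\vee a_1)\wedge(b_0\vee b_1)=0.$$
So $y\leq r$. The element $A$, and hence $y$, is orthogonal to $a_0^\perp\wedge q$ and to $a_1^\perp\wedge q^\perp$. By~\eqref{TransferEqn}, $y\leq a_0\wedge a_1=0$. Thus $x\perp A$, and by symmetry $x\perp B$. As $x\leq A\vee B$, we conclude that $c\wedge r=0$.

The same argument with $r^\perp$ in place of $r$ gives $c\wedge r^\perp=0$. Hence $c=0$ in $X$, and $1=\pi_a(c)\vee\pi_b(c)=0$.
\end{proof}

Let $e\in\Endo(P)$ send $0$ to $0$ and every other element to $1$. It is a self-adjoint idempotent with $[e]=0$.

\begin{proposition}\label{ForceProp}
For every homomorphism of Foulis semigroups $\rho\colon\Endo(P)\to\Endo(X)$, the fixed points of $\rho(e)$ form a Boolean subalgebra of $X$.
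\end{proposition}

\begin{proof}
By Lemma~\ref{BasicLem}(3) they form a subalgebra, and $\id\leq\rho(e)$. Define $h(p)=\rho(\pi_p)(1)$. Applying $\rho$ to $[[s^\dag]]=\pi_{s(1)}$ gives $\rho(\pi_{s(1)})=\pi_{\rho(s)(1)}$ for all $s\in\Endo(P)$. Hence $\rho(\pi_p)=\pi_{h(p)}$ and $h(s(1))=\rho(s)(1)$. The choices $s=\id$, $s=[\pi_p]$ and $s=\pi_p\pi_{p'}$ show that $h$ preserves $1$, $\perp$ and the operation $\pi_p(p')$. Since $p\wedge p'=\pi_p\big(\pi_p(p'^\perp)^\perp\big)$, it is a homomorphism.

Let $x$ be a fixed point of $\rho(e)$. For $p\neq0$ we have $e\pi_pe=e$, and so
$$\pi_{h(p)}(x)\leq\rho(e\pi_pe)(x)=x.$$
Thus every fixed point commutes with $h(P)$. By Lemma~\ref{CommLem} any two fixed points commute.
\end{proof}

\subsection{Undecidability}

Finite semigroups and categories are given by their tables.

\begin{theorem}\label{UndecThm}
Let $\mathcal{C}$ be a class of finite Foulis semigroups that contains all those representable on a finite orthomodular lattice, and contains only representable ones. Then membership in $\mathcal{C}$ is undecidable, even for inputs $S$ with $[S]\cong P^{10}$.
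\end{theorem}

\begin{proof}
Say that $S$ \emph{codes} an instance $w$ if there are a homomorphism $\theta\colon\Endo(P)\to S$ and a solution of $\Sigma_w$ in $S$, such that the value of every unknown commutes with $\theta(e)$, and $g\,\theta(e)\neq g'\theta(e)$. For finite $S$ this is decidable.

\emph{If a representable $S$ codes $w$, then $w$ is solvable.} We may assume $S\subseteq\Endo(X)$. By Proposition~\ref{ForceProp} the range $B$ of $\theta(e)$ is a Boolean subalgebra of $X$. Consider the maps $f\in\Endo(X)$ for which $f$ and $f^\dag$ send $B$ into $B$. For such a map $f^\dag(1)\in B$. So these maps form a Foulis subsemigroup, and restriction to $B$ is a homomorphism into $\Endo(B)$. The values of the unknowns belong to this subsemigroup, since they and their daggers commute with $\theta(e)$. The restrictions of $g$ and $g'$ differ. Hence Proposition~\ref{BoolProp}(a) applies.

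\emph{If $w$ is finitely solvable, then it is coded by some $S$ that is representable on a finite lattice, with $[S]\cong P^{10}$ and $|S|\leq N(w)^{|\Endo(P)|}$.} Take $\Omega$ and $R$ from Proposition~\ref{BoolProp}(b), and let $X=P^\Omega$. For $f\in\Endo(P)$ and $r\in R$ define $f\otimes r\colon X\to X$ by
$$(f\otimes r)(\xi)(\omega')=\bigvee\{f(\xi(\omega))\mid r\mbox{ relates }\omega\mbox{ to }\omega'\}.$$
This is a morphism with dagger $f^\dag\otimes r^\dag$, and
$$(f\otimes r)(f'\otimes r')=ff'\otimes rr',\qquad(f\otimes r)\vee(f\otimes r')=f\otimes(r\cup r').$$
So the finite joins of such maps form an involutive submonoid $S\subseteq\Endo(X)$. Each member can be written as $\bigvee_f f\otimes r_f$, with one term for each $f\in\Endo(P)$. This gives the bound on $|S|$.

Every $s\in S$ is equivariant, so $s^\dag(1)^\perp$ is constant on each of the ten orbits. For any $\xi\in X$ with a constant value $p_O$ on each orbit $O$ we have
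$$\pi_\xi=\bigvee_O\pi_{p_O}\otimes\id_O\in S.$$
Hence $S$ is closed under $[-]$, and $[S]\cong P^{10}$. The maps $\theta\colon f\mapsto f\otimes\id$ and $r\mapsto\id\otimes r$ are homomorphisms of Foulis semigroups with commuting images. The second one carries the solution of $\Sigma_w$ from $R$ to $S$. Finally $e\otimes g\neq e\otimes g'$, because these maps act on $\{0,1\}^\Omega$ as $g$ and $g'$. So $S$ codes $w$.

Now suppose that membership in $\mathcal{C}$ were decidable for inputs with $[S]\cong P^{10}$. Given $w$, list all such Foulis semigroups with at most $N(w)^{|\Endo(P)|}$ elements, and accept $w$ iff one of them lies in $\mathcal{C}$ and codes $w$. This procedure accepts all finitely solvable instances and only solvable ones, contradicting (G).
\end{proof}

\begin{corollary}
\begin{enumerate}
\item It is undecidable whether a finite dagger kernel category has a faithful representation. The same holds for representations in complete lattices, and in finite lattices.
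\item No first-order sentence characterises representability among finite Foulis semigroups.
\item Some finite Foulis semigroup is representable, but not on any finite orthomodular lattice.
\end{enumerate}
\end{corollary}

\begin{proof}
The finite category $\Kar(S)$ is computable from $S$, so part 1 follows from Theorem~\ref{UndecThm} and Lemma~\ref{KarLem}. Part 2 holds because the truth of a fixed sentence in a finite structure is decidable.

For part 3, a faithful action of a finite $S$ amounts to a model of a first-order sentence computable from $S$, in the language of ortholattices with one unary operation for each element of $S$. By the completeness theorem the non-representable $S$ are recursively enumerable. So are those representable on a finite lattice. If these two classes were complementary, both would be decidable, contrary to the theorem.
\end{proof}

\section{Conclusions}\label{ConcSec}

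The functor $\KSub$ of~\cite{Jacobs} cannot in general be replaced by an embedding, and the finite categories for which it can be replaced have no decidable description. For additive categories with a generating set it can be replaced by an embedding up to rational scalars, and by nothing more faithful. We leave three questions open.
\begin{itemize}
\item Theorem~\ref{UndecThm} depends on the non-distributive lattice $P$. Is representability decidable for finite Foulis semigroups whose lattice of projections is Boolean?
\item The proof of Theorem~\ref{HilbThm} uses infinite orthogonal sums. What is the optimal representation in complete lattices for an arbitrary additive category?
\item Applying $\pi_a$ to Lemma~\ref{BasicLem}(1) shows that $\pi_a\pi_b\pi_{a^\perp}=\pi_a\pi_{b^\perp}\pi_{a^\perp}$ holds in every $\Endo(X)$. For projections in \Cat{Hilb} the two sides differ by a sign. So the representable Foulis semigroups generate a proper subvariety of all Foulis semigroups. Is it finitely based?
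\end{itemize}

\end{document}
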